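\documentclass[10pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\LND}{LND}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\R}{R}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
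\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\set}[2]{\left\{\,#1 \ | \ #2\,\right\}}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}

\title[Replicas and affine spherical varieties]
{Replicas of unipotent automorphisms and a short proof of the characterization of affine spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
Regeta and van Santen described the maximal commutative unipotent subgroups of the automorphism group of an irreducible affine variety. They deduced that, tori excepted, this abstract group determines sphericity and the weight monoid. We give short proofs of these theorems.

The main observation is that the automorphisms which are rational replicas of a non-trivial unipotent element form the largest commutative normal subgroup of its centralizer. Every group isomorphism respects this subgroup, and both the field automorphism and the weight monoid can be read off from it by linear algebra.
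\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero, $X$ and $Y$ always denote irreducible affine varieties, and algebraic groups are linear. The purpose of this note is to simplify the proofs of the main results of Regeta and van Santen \cite{RvS21b} on the automorphism group $\Aut(X)$.

An automorphism is \emph{unipotent} if it belongs to a $\GG_a$-action, and a \emph{unipotent subgroup} of $\Aut(X)$ is a closed subgroup all of whose elements are unipotent. Let $U \subseteq \Aut(X)$ be a commutative unipotent algebraic subgroup. If $u \in U$ is the time-one map of the $\GG_a$-action $\rho$ and $f \in \kk(X)^U$, then the birational map $x \mapsto \rho(f(x), x)$ is called a \emph{rational replica}. We write $\R_X(U)$ for the group of those products of rational replicas that are automorphisms of $X$.

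\begin{maintheorem}[see Sect.~\ref{Sec.Centralizers}]
\label{thm.A}
For a non-trivial commutative unipotent subgroup $G \subseteq \Aut(X)$, each of the following conditions implies the other two:
\begin{enumerate}[label=\alph*), leftmargin=*]
\item no commutative subgroup of $\Aut(X)$ contains $G$ properly;
\item no commutative unipotent subgroup of $\Aut(X)$ contains $G$ properly;
\item $G$ is of the form $\R_X(U)$.
\end{enumerate}
\end{maintheorem}

Non-triviality is tacit in \cite{RvS21b}. It is needed, since the trivial group always satisfies~c).

\begin{maincorollary}[see Proposition~\ref{Prop.Unipotent}]
\label{cor.B}
Over an uncountable $\kk$, every group isomorphism $\Aut(X) \to \Aut(Y)$ preserves unipotent elements.
\end{maincorollary}

Let $G \subseteq \Aut(X)$ be a connected reductive algebraic subgroup with Borel subgroup $B$. One calls $X$ \emph{$G$-spherical} if it is normal and contains a dense $B$-orbit. The \emph{weight monoid} $\Lambda^+(X)$ consists of the weights of the non-zero $B$-semi-invariants in $\kk[X]$. A \emph{$B$-root subgroup} is an algebraic subgroup of $\Aut(X)$ isomorphic to $\GG_a$ and normalized by $B$; its \emph{weight} is the character by which $B$ acts on it. For a field automorphism $\tau$ of $\kk$, let $X^\tau$, $G^\tau$, $B^\tau$ be the base changes along $\tau$. As abstract groups, $\Aut(X^\tau) = \Aut(X)$ and $G^\tau = G$. We state the main theorem in its general form \cite[Theorem~9.1]{RvS21b}.

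\begin{maintheorem}[see Sect.~\ref{Sec.Spherical}]
\label{thm.C}
Let $\kk$ be uncountable, let $X$ be $G$-spherical and not an algebraic torus, and let $\theta \colon \Aut(X) \to \Aut(Y)$ be an isomorphism of abstract groups. For a suitable field automorphism $\tau$ of $\kk$ the following holds.
\begin{enumerate}[leftmargin=*]
\item \label{C1} $\theta$ restricts to an isomorphism of algebraic groups from $G^\tau$ onto an algebraic subgroup of $\Aut(Y)$. We use it to let $G^\tau$ act on $Y$.
\item \label{C2} $B^\tau$ has a dense open orbit in $Y$.
\item \label{C3} The $B^\tau$-root subgroups of $\Aut(X^\tau)$ and of $\Aut(Y)$ have the same weights.
\item \label{C4} For normal $Y$ we have $\Lambda^+(Y) = \Lambda^+(X^\tau)$.
\item \label{C5} For smooth $X$ and $Y$ there is a $G^\tau$-equivariant isomorphism $X^\tau \simeq Y$.
\end{enumerate}
\end{maintheorem}

\begin{remark*}
Data defined over $\QQ$ are canonically isomorphic to their base changes along $\tau$. For such data the superscripts can be dropped, which gives the version stated in the introduction of \cite{RvS21b}.
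\end{remark*}

\begin{maincorollary}[see Sect.~\ref{Sec.Spherical}]
\label{cor.D}
Let $\kk$ be uncountable, let $X$ be toric but not a torus, and let $Y$ be normal. Then $\Aut(X) \simeq \Aut(Y)$ implies $X \simeq Y$.
\end{maincorollary}

The same tools cover the excluded case. The next result is proved in \cite{RvS21b} for normal $Y$, and normality was removed by D\'iaz, Liendo and Regeta \cite[Proposition~2.13]{DLR23}.

\begin{maintheorem}[see Sect.~\ref{Sec.Torus}]
\label{thm.E}
Let $\kk$ be uncountable, let $X$ be a torus, and let $\dim Y \leq \dim X$. Then $\Aut(X) \simeq \Aut(Y)$ implies $X \simeq Y$.
\end{maintheorem}

The only proof of Theorem~\ref{thm.C} known to us is the one in \cite{RvS21b}. It rests on the following earlier work:
\begin{enumerate}[label=\roman*), leftmargin=*]
\item the theorem of Cantat, Regeta and Xie that an irreducible commuting family of automorphisms containing the identity generates an algebraic group \cite[Theorem~B]{CRX23}, since extended to solvable groups in \cite{CKRvS26};
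\item the theorem of Borel and Tits on abstract isomorphisms of simple groups \cite{BT73};
\item the theorem of Brion and Pauer on normalizers of spherical subgroups \cite{BP87}, and results of Arzhantsev and Avdeev on root subgroups \cite{AA22};
\item the sphericity criterion and the reconstruction of the weight monoid that were developed for isomorphisms of ind-groups in \cite[Proposition~7.3, Corollary~8.4]{RvS21a};
\item Losev's theorem that smooth affine $G$-spherical varieties with equal weight monoids are equivariantly isomorphic \cite[Theorem~1.3]{Los09}.
\end{enumerate}
We use none of i)--iv), and no statement from \cite{RvS21b}. We do use v), exactly as \cite{RvS21b} does: it serves only to pass from \eqref{C4} to \eqref{C5}, a step in which $\theta$ plays no role. Everything else that we quote is textbook material.

The proof has three steps. First, the weak form of i) that is really needed has a direct proof (Lemma~\ref{Lem.Locally_finite}). Second, the replicas of one unipotent element have a group-theoretic description (Proposition~\ref{Prop.Largest}), which we have not found in the literature. Third, the replicas of a root subgroup decompose into weight lines, and $\theta$ is semilinear on each of them (Proposition~\ref{Prop.Key}). The last step produces the field automorphism, the absence of multiplicities and the weight monoid at the same time.

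Several ingredients are borrowed. Lemma~\ref{Lem.Coordinates} is a commutative version of a structure result of Skutin and Perepechko \cite[Lemma~3.3]{Per23}, and \cite[Appendix~A]{Per23} already treats the groups $\R_X(U)$ by means of derivations. We therefore claim no novelty for our approach to Theorem~\ref{thm.A}. Proposition~\ref{Prop.Centralizer} is contained in \cite[Proposition~4.1]{RvS21b}. Transporting centralizers by $\theta$ and then using uncountability follows \cite{KS13, CRX23, RvS21b}, and the analysis of orbits in Lemma~\ref{Lem.Locally_finite} is modelled on \cite[Sect.~3]{CRX23}. Detecting weights by multiplying a root subgroup with semi-invariants is the method of \cite{Kra17, LRU23, RvS21a}. Finally, we use Dixmier's proof of Schur's lemma and a step from the fundamental theorem of projective geometry.

\section{Preliminaries on automorphisms and derivations}
\label{Sec.Preliminaries}

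This section fixes the notation and lists the standard facts that we quote.

\subsection{Automorphisms}
The group $\Aut(X)$ is an ind-group acting morphically on $X$; see \cite[Sect.~5]{FK18}. In particular, centralizers are closed, and each closed subgroup is a countable union of irreducible closed affine subvarieties. A faithful algebraic action of an algebraic group identifies it with a closed subgroup of $\Aut(X)$. Such subgroups are called \emph{algebraic}.

We regard $g \in \Aut(X)$ as the automorphism $f \mapsto gf \coloneqq f \circ g^{-1}$ of $\kk[X]$. It is \emph{locally finite} if each $f \in \kk[X]$ is killed by a non-zero polynomial in $g$. In that case $g$ lies in an algebraic subgroup, namely the stabilizer of a finite-dimensional $g$-stable subspace that generates the algebra $\kk[X]$.

For a field automorphism $\tau$, the algebra $\kk[X^\tau]$ is the ring $\kk[X]$, on which $a \in \kk$ now acts as multiplication by $\tau^{-1}(a)$. Thus $X$ and $X^\tau$ have the same automorphisms and derivations. If $H \subseteq \Aut(X)$ is an algebraic subgroup, then the characters of $H^\tau$ are the maps $\tau \circ \lambda$, where $\lambda$ runs through the character group $\fX(H)$.

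\subsection{Derivations}
The space $\Der(X)$ of $\kk$-derivations of $\kk[X]$ has at most countable dimension, and $\Aut(X)$ acts on it by $g \cdot \delta \coloneqq g \delta g^{-1}$. It is a rational module for each algebraic subgroup $H$, because it embeds into $\operatorname{Hom}(V, \kk[X])$ for a finite-dimensional $H$-stable subspace $V$ generating $\kk[X]$. Let $\LND(X)$ be the set of locally nilpotent derivations. The following facts can be found in \cite[Chapters~1 and~2]{Fre17}.
\begin{itemize}[leftmargin=*]
\item The exponential series is an $\Aut(X)$-equivariant bijection from $\LND(X)$ onto the set of unipotent automorphisms, and the logarithm series is its inverse. Two elements $\delta, \varepsilon \in \LND(X)$ commute if and only if their exponentials do. Then $\delta + \varepsilon \in \LND(X)$ and $\exp(\delta + \varepsilon) = \exp(\delta)\exp(\varepsilon)$.
\item Let $\delta \neq 0$ be a locally nilpotent derivation of a $\kk$-domain $A$. Then $A$ has transcendence degree one over $\ker \delta$. If $\delta(x) = 1$, then $A$ is the polynomial ring $(\ker \delta)[x]$ (the \emph{slice theorem}).
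\end{itemize}

\subsection{Rational modules}
Variants of the next lemma appear in \cite[Sect.~4]{Kra17} and \cite[Lemma~5.9]{LRU23}.

\begin{lemma}
\label{Lem.Rational}
Let $H$ be an algebraic group generated by closed connected subgroups $H_i$, and let the abstract group $H$ act linearly on a vector space $M$. If $M$ is a rational $H_i$-module for all $i$, then it is a rational $H$-module.
\end{lemma}

\begin{proof}
In an algebraic group, the subgroup generated by a family of closed connected subgroups is closed and is a finite product of members of the family \cite[Proposition~7.5]{Hum75}. So each vector generates a finite-dimensional $H$-module, and we may assume $\dim M < \infty$. By the same fact the graph of $H \to \GL(M)$ is closed. Its projection to $H$ is a bijective homomorphism, hence an isomorphism in characteristic zero.
\end{proof}

\section{Centralizers and maximal commutative unipotent subgroups}
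\label{Sec.Centralizers}

Here we identify $\R_X(U)$ with a group of translations. This gives Theorem~\ref{thm.A} and the group-theoretic description of replicas.

Let $\fa \subseteq \LND(X)$ be a set of pairwise commuting derivations, not all zero. Let $\ker \fa \subseteq \kk[X]$ be their common kernel and let $K$ be its field of fractions.

\begin{lemma}
\label{Lem.Coordinates}
The subalgebra $K\kk[X]$ of $\kk(X)$ is a polynomial ring $K[x_1, \ldots, x_n]$, and the variables can be chosen so that
\[
\{\partial_{x_1}, \ldots, \partial_{x_n}\} \subseteq \fa \subseteq K\partial_{x_1} \oplus \cdots \oplus K\partial_{x_n} \, .
\]
In particular, $K$ is the common kernel of $\fa$ in $\kk(X)$.
\end{lemma}

\begin{proof}
Choose a basis $\delta_1, \ldots, \delta_n \in \fa$ of the $\kk(X)$-span of $\fa$, so that $\ker \fa = \bigcap_j \ker \delta_j$. The field $\kk(X)$ has transcendence degree less than $n$ over $A_i \coloneqq \bigcap_{j \neq i} \ker \delta_j$. Hence $A_i$ is not killed by $n$ independent derivations, and $\delta_i$ restricts to a non-zero locally nilpotent derivation of $A_i$. Take $s_i \in A_i$ with $\delta_i(s_i) \neq 0 = \delta_i^2(s_i)$ and put $x_i \coloneqq s_i/\delta_i(s_i) \in K\kk[X]$. Then $\delta_i(x_i) = 1$ and $\delta_j(x_i) = 0$ for $j \neq i$. Applying the slice theorem $n$ times gives $K\kk[X] = K[x_1, \ldots, x_n]$ and $\delta_i = \partial_{x_i}$. For $\varepsilon \in \fa$ we have $\delta_j(\varepsilon(x_i)) = \varepsilon(\delta_j(x_i)) = 0$ for all $j$, so $\varepsilon(x_i) \in K$.
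\end{proof}

Define
\[
\fr(\fa) \coloneqq \Der(X) \cap \bigoplus_i K \partial_{x_i}
\qquad \textrm{and} \qquad
\R(\fa) \coloneqq \exp \fr(\fa) \, .
\]
Thus $\fr(\fa)$ is a $\kk$-vector space of commuting locally nilpotent derivations, and it contains $(\ker \fa)\, \fa$. The group $\R(\fa)$ is commutative and torsion-free. It consists of all translations $x \mapsto x + c$, $c \in K^n$, that preserve $\kk[X]$, since the logarithm of such a translation preserves $\kk[X]$ too.

If $\fa = \log U$ for a commutative unipotent algebraic subgroup $U$, then $K = \kk(X)^U$, and the rational replicas are the maps $\exp(f\delta)$ with $f \in K$ and $\delta \in \fa$. They generate the group of all translations, so $\R(\log U) = \R_X(U)$. Conversely, every $\R(\fa)$ arises in this way, with $U = \exp(\sum_i \kk \partial_{x_i})$.

\begin{proposition}
\label{Prop.Centralizer}
An automorphism $g$ that fixes each element of $\fa$ and of $\ker \fa$ lies in $\R(\fa)$. Moreover, $\R(\fa)$ is its own centralizer in $\Aut(X)$, and in particular it is closed.
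\end{proposition}

\begin{proof}
Such a $g$ fixes $K$, and $gx_i - x_i$ is killed by all $\partial_{x_j}$. So $g$ is a translation. An automorphism centralizing $\R(\fa)$ fixes both $\delta$ and $f\delta$ for all $\delta \in \fa$ and $f \in \ker \fa$. It therefore fixes $f$, and the first statement applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Clearly a) implies b). The group $G$ is contained in the commutative unipotent subgroup $\R(\log G)$, so b) implies c). By Proposition~\ref{Prop.Centralizer}, c) implies a).
\end{proof}

For a single non-zero $\delta \in \LND(X)$ the definition reads
\[
\fr(\delta) = \set{f\delta \in \Der(X)}{f \in \kk(X), \ \delta(f) = 0} \, .
\]

\begin{proposition}
\label{Prop.Largest}
The group $\R(\delta)$ is the largest commutative normal subgroup of $C \coloneqq \Cent_{\Aut(X)}(\exp \delta)$.
\end{proposition}

\begin{proof}
The group $C$ is the stabilizer of $\delta$, so it contains and normalizes $\R(\delta)$. Let $g$ belong to a commutative normal subgroup $H$ of $C$. Let $f \in \ker \delta$ and $a \coloneqq gf - f$. The commutator of $g$ and $\exp(f\delta)$ is $\exp(a\delta)$. It lies in $H$ and so commutes with $g$, which means that $ga = a$. Hence $(g-1)^2$ vanishes on all of $\ker \delta$. Applying this to $f^2$ yields
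\[
0 = (g-1)^2(f^2) = (f + 2a)^2 - 2(f+a)^2 + f^2 = 2a^2 \, .
\]
So $g$ fixes $\ker \delta$ pointwise, and $g \in \R(\delta)$ by Proposition~\ref{Prop.Centralizer}.
\end{proof}

\section{Abstract isomorphisms and unipotent elements}
\label{Sec.Unipotent}

From now on $\kk$ is uncountable and $\theta \colon \Aut(X) \to \Aut(Y)$ is a group isomorphism. The goal of this section is to show that $\theta$ preserves unipotent elements together with their replicas. We start with the weak form of \cite[Theorem~B]{CRX23} announced in the introduction.

\begin{lemma}
\label{Lem.Locally_finite}
In a closed commutative subgroup $Z \subseteq \Aut(Y)$, the locally finite elements form a subgroup of at most countable index.
\end{lemma}

\begin{proof}
They form a subgroup because $Z$ is commutative. It suffices to show that each irreducible closed subvariety $V \subseteq Z$ lies in a single coset. After a translation we may assume $\id_Y \in V$, and we must show that each $g \in V$ is locally finite. Let $\Gamma$ be the group generated by $V$, and put
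\[
\Sigma \coloneqq \set{\chi(g)}{\chi \in \kk[V]^\ast, \ \chi(\id_Y) = 1} \subseteq \kk \, .
\]
This set is countable: up to a scalar, a unit on $V$ is determined by its orders along the finitely many boundary divisors of a normal completion of the normalization of $V$. Fix $f \in \kk[Y]$ and write $g^\ast f = f \circ g$.

\begin{claim}
For each $y \in Y$ there is a monic polynomial $P$ with all roots in $\Sigma$ such that $P(g^\ast)f$ vanishes at $y$.
\end{claim}

Indeed, the irreducible sets $(VV^{-1})^m y$ increase with $m$ and exhaust $\Gamma y$. Their closures stabilize, so $Wy$ is dense in $\Gamma y$ for some $W = (VV^{-1})^m$. As $W$ is parametrized by an affine variety, there are finitely many functions $a_i \colon W \to \kk$ and $b_i \in \kk[Y]$ with $f(wz) = \sum_i a_i(w) b_i(z)$ for all $w \in W$, $z \in Y$. Commutativity gives
\[
(f \circ \gamma)(wy) = f(w \gamma y) = \sum_i b_i(\gamma y) \, a_i(w)
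\qquad \textrm{for all $\gamma \in \Gamma$, $w \in W$} \, .
\]
Let $M$ be the $\Gamma$-module spanned by the restrictions of the functions $f \circ \gamma$ to $\Gamma y$. By density, an element of $M$ is determined by its values on $Wy$. So $M$ embeds into the span of the $a_i$ and has finite dimension.

Each eigenvalue of $g^\ast$ on $M$ is attained at a common eigenvector $h$ of $\Gamma$, say $h \circ \gamma = \chi(\gamma) h$ with $\chi \colon \Gamma \to \kk^\ast$. We have $h(y) \neq 0$, since otherwise $h$ would vanish on $\Gamma y$. Thus $\chi(v) = h(vy)/h(y)$ is a regular function of $v \in V$, and $\chi(g) \in \Sigma$. The characteristic polynomial of $g^\ast$ on $M$ is the required $P$.

\medskip

By the claim, the zero sets of countably many functions $P(g^\ast)f$ cover $Y$. An irreducible variety over an uncountable field is not a countable union of proper closed subsets. So one of these functions is zero.
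\end{proof}

\begin{proposition}
\label{Prop.Unipotent}
For each non-zero $\delta \in \LND(X)$ there is a unique $\delta' \in \LND(Y)$ with $\theta(\exp \delta) = \exp \delta'$, and $\theta(\R(\delta)) = \R(\delta')$.
\end{proposition}

\begin{proof}
All non-trivial elements of $U \coloneqq \exp(\kk\delta)$ have the same centralizer $C$. Let $Z$ be the centralizer of $C$. Since $\R(\delta) \subseteq C$, Proposition~\ref{Prop.Centralizer} gives $U \subseteq Z \subseteq \R(\delta)$. So $\theta(Z)$ is commutative and torsion-free, and it is closed because it is a centralizer.

As $U$ is uncountable, Lemma~\ref{Lem.Locally_finite} provides a non-trivial $v \in U$ such that $\theta(v)$ is locally finite. Then $\theta(v)$ lies in an algebraic subgroup of $\theta(Z)$. A torsion-free algebraic group is unipotent, so $\theta(v) = \exp \varepsilon$ with $\varepsilon \in \LND(Y)$. The centralizer of $\exp \varepsilon$ is $\theta(C)$, and Proposition~\ref{Prop.Largest} gives $\theta(\R(\delta)) = \R(\varepsilon)$. In particular $\theta(\exp \delta)$ is unipotent. We may therefore take $v = \exp \delta$, and then $\delta' = \varepsilon$ is as required.
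\end{proof}

This proves Corollary~\ref{cor.B}. Set $0' = 0$. Since the proposition also applies to $\theta^{-1}$, the map $\delta \mapsto \delta'$ is a bijection $\LND(X) \to \LND(Y)$. It has the following properties.
\begin{enumerate}[label=(P\arabic*), leftmargin=*]
\item \label{P1} $(g \cdot \delta)' = \theta(g) \cdot \delta'$ for all $g \in \Aut(X)$.
\item \label{P2} If $\delta$ and $\varepsilon$ commute, then so do $\delta'$ and $\varepsilon'$, and $(\delta + \varepsilon)' = \delta' + \varepsilon'$. In particular $(q\delta)' = q\delta'$ for $q \in \QQ$.
\item \label{P3} For $\delta \neq 0$, it maps $\fr(\delta)$ onto $\fr(\delta') \subseteq \kk(Y)\delta'$.
\end{enumerate}

\section{Abstract isomorphisms and root subgroups}
\label{Sec.Roots}

In this section we study the replicas of one root subgroup. Here and in Sect.~\ref{Sec.Spherical}, $X$ is $G$-spherical and $B = T \ltimes N$, where $T$ is a maximal torus and $N$ is unipotent. We identify $\fX(B)$ with $\fX(T)$ and write this group additively. Because of the dense orbit, $B$-semi-invariants of equal weight in $\kk(X)$ are proportional. We let $G$ act on $\kk[Y]$ and $\Der(Y)$ through $\theta$. For now these are only linear actions of an abstract group.

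Choose coordinates on $T$, and let $t_0 \coloneqq (2, 3, 5, \ldots) \in T$ be a point whose coordinates are distinct primes. Then
\[
\lambda \mapsto \lambda(t_0) \quad \textrm{is an injective map} \quad \fX(T) \to \QQ^\ast \, .
\]
So the weight spaces of a rational $T$-module are the eigenspaces of $t_0$, and the eigenvalues are fixed by all field automorphisms.

A \emph{root vector} is a non-zero locally nilpotent derivation $\delta$ that is an eigenvector of $B$. The $B$-root subgroups are the groups $\exp(\kk\delta)$ for root vectors $\delta$.

\begin{proposition}
\label{Prop.Key}
For each root vector $\delta \in \LND(X)$ there is a field automorphism $\tau$ of $\kk$ with the following properties.
\begin{enumerate}[leftmargin=*]
\item \label{K1} $(a\delta)' = \tau(a)\delta'$ for all $a \in \kk$.
\item \label{K2} The algebra $S \coloneqq \kk[Y]^N \cap \ker \delta'$ has a basis $(h_\lambda)_{\lambda \in L}$, indexed by a subset $L \subseteq \fX(T)$, such that $t h_\lambda = \tau(\lambda(t)) h_\lambda$ for all $t \in T$.
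\item \label{K3} Each $\lambda \in L$ is the weight of a non-zero $B$-semi-invariant in $\ker \delta \subseteq \kk[X]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $E \coloneqq \fr(\delta)^N$ is a rational $T$-module containing $\delta$. Write it as the direct sum of its non-zero weight spaces $E_\mu$.

\begin{claim}
\label{Claim.Lines}
Each $E_\mu$ is a line, and $\mu \neq 0$.
\end{claim}

Indeed, the ratio of two non-zero elements of $E_\mu \subseteq \kk(X)\delta$ is $B$-invariant, hence constant. A vector $\xi \in E$ of weight zero is fixed by $B$, and so by $G$, as $\Der(X)$ is a rational $G$-module. It preserves each line of $B$-semi-invariants in $\kk[X]$, and kills it by local nilpotency. These lines generate the $G$-module $\kk[X]$, so $\xi = 0$.

\medskip

Let $E'$ and $E'_\mu$ be the images of $E$ and $E_\mu$ under $\xi \mapsto \xi'$, and choose a non-zero $\xi_\mu \in E_\mu$ for each $\mu$. If $\chi$ is the weight of $\delta$, we choose $\xi_\chi = \delta$.

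\begin{claim}
\label{Claim.Semilinear}
Each $E'_\mu$ is a line, and $(a\xi_\mu)' = \tau_\mu(a)\xi_\mu'$ for a field automorphism $\tau_\mu$. The group $T$ acts on $E'_\mu$ by $\tau_\mu \circ \mu$.
\end{claim}

Indeed, $E' = \fr(\delta')^N$ by \ref{P1} and \ref{P3}, so $E'$ is a $\kk$-subspace of $\Der(Y)$. By \ref{P1} and \ref{P2}, it is the direct sum of the additive groups $E'_\mu$, and $t_0$ acts on $E'_\mu$ as the rational number $\mu(t_0)$. Hence $E'_\mu$ is an eigenspace of $t_0$ in $E'$, and in particular a $\kk$-subspace.

Since $\mu \neq 0$, the group $T$ is transitive on $E_\mu \setminus \{0\}$, and so on $E'_\mu \setminus \{0\}$. Thus $E'_\mu$ is a simple module over the group algebra of the abstract commutative group $T$. It is therefore isomorphic, as a vector space, to an extension field of $\kk$. This field has at most countable dimension, so it equals $\kk$: a transcendental element $x$ would give uncountably many linearly independent elements $1/(x-c)$, $c \in \kk$.

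So $E'_\mu$ is a line, and the formula in the claim defines an additive bijection $\tau_\mu$ of $\kk$. By \ref{P1}, $t \in T$ acts on this line as the scalar $\tau_\mu(\mu(t))$. As $\mu \colon T \to \kk^\ast$ is surjective, $\tau_\mu$ is multiplicative. This proves Claim~\ref{Claim.Semilinear}.

\medskip

Statement~\eqref{K1} now holds with $\tau \coloneqq \tau_\chi$. The group $T$ normalizes $N$ and preserves $\kk\delta'$, so $S\delta'$ is a $T$-stable subspace of $E'$. It is thus a sum of eigenlines of $t_0$. In other words, $S$ has a basis $(h_\lambda)_{\lambda \in L}$ such that $h_\lambda \delta'$ spans $E'_{\chi + \lambda}$.

Fix $\lambda \in L$ and put $h \coloneqq h_\lambda$. Then $th = \psi(t)h$ for a homomorphism $\psi \colon T \to \kk^\ast$ with $\psi(t_0) = \lambda(t_0)$. For every $n \geq 0$, the vector $h^n\delta' \in E'$ has $t_0$-eigenvalue $(\chi + n\lambda)(t_0)$. So $\chi + n\lambda$ is a weight of $E$, and $h^n\delta'$ spans $E'_{\chi + n\lambda}$. Writing $\sigma_n \coloneqq \tau_{\chi + n\lambda}$, we get
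\begin{equation}
\label{Eq.Powers}
\tau(\chi(t)) \, \psi(t)^n = \sigma_n\big((\chi + n\lambda)(t)\big)
\qquad \textrm{for all $t \in T$, $n \geq 0$} \, .
\end{equation}

\eqref{K2}: By \eqref{Eq.Powers} with $n = 1$, it suffices to show $\sigma_1 = \tau$. Eliminating $\psi$ from the cases $n = 1, 2$ gives
\[
\tau(\chi(t)) \; \sigma_2\big((\chi + 2\lambda)(t)\big) = \sigma_1\big((\chi + \lambda)(t)\big)^2 \, .
\]
By Claim~\ref{Claim.Lines} there is a cocharacter $\nu$ of $T$ that pairs non-trivially with both $\chi$ and $\chi + \lambda$. Put $p \coloneqq \sprod{\chi}{\nu}$ and $q \coloneqq \sprod{\chi + 2\lambda}{\nu}$, so that $p \neq 0$ and $p + q \neq 0$. Fix $a \in \kk$ and substitute $t = \nu(x - a)$, where $x \neq a$ is an integer:
\[
(x - \tau(a))^p \, (x - \sigma_2(a))^q = (x - \sigma_1(a))^{p+q} \, .
\]
This holds for infinitely many $x$, so it is an identity of rational functions. The left side has order $p$ or $p+q$ at $x = \tau(a)$, and both numbers are non-zero. Hence $\sigma_1(a) = \tau(a)$.

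\eqref{K3}: Write $\xi_{\chi + n\lambda} = f_n\delta$. Then $f_n \in \kk(X)$ is a $B$-semi-invariant of weight $n\lambda$ that is killed by $\delta$. It is proportional to $f_1^n$, so $f_1^n \delta \in \Der(X)$. For a non-zero $b \in \delta(\kk[X])$ we thus have $f_1^n \in b^{-1}\kk[X]$ for all $n$. As $\kk[X]$ is noetherian, $f_1$ is integral over $\kk[X]$. As $X$ is normal, $f_1 \in \kk[X]$.
\end{proof}

\section{Characterizing spherical varieties other than tori}
\label{Sec.Spherical}

We now deduce Theorem~\ref{thm.C} and Corollary~\ref{cor.D}. What remains is to pass from the subalgebra $S$ of Proposition~\ref{Prop.Key} to all of $\kk[Y]$.

\begin{proposition}
\label{Prop.Module}
Suppose that $X$ is not a torus. Then there is a field automorphism $\tau$ such that $\kk[Y]$ is a rational, multiplicity-free $G^\tau$-module whose highest weights lie in $\Lambda^+(X^\tau) = \set{\tau \circ \lambda}{\lambda \in \Lambda^+(X)}$.
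\end{proposition}

\begin{proof}
\textbf{The case $G \neq T$.}
Let $G_1, \ldots, G_r$ be the simple factors of $[G,G]$, and let $U_i = \exp(\kk\delta_i) \subseteq N$ be the subgroup belonging to the highest root of $G_i$. Then $\delta_i$ is a root vector, and the $G_i$-conjugates of $U_i$ generate $G_i$. Let $\tau_i$ be the field automorphism that Proposition~\ref{Prop.Key} attaches to $\delta_i$.

We first show that $\tau_i = \tau_j$ for $i \neq j$. The non-commutative group $G_j$ fixes $\delta_i$ and so normalizes the commutative group $\R(\delta_i)$. Hence $U_j \not\subseteq \R(\delta_i)$, and $\delta_j' \notin \fr(\delta_i')$ by \ref{P3}. Since $\delta_i'$ and $\delta_j'$ commute, a relation $\delta_j' = h\delta_i'$ would give $\delta_i'(h) = 0$, that is, $\delta_j' \in \fr(\delta_i')$. So $\delta_i'$ and $\delta_j'$ are linearly independent over $\kk(Y)$. On the other hand, \ref{P2} and \ref{P3} give
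\[
\tau_i(a)\delta_i' + \tau_j(a)\delta_j' = \big(a(\delta_i + \delta_j)\big)' \in \kk(Y)(\delta_i' + \delta_j')
\qquad \textrm{for all $a \in \kk$} \, .
\]
Thus all $\tau_i$ are equal to one $\tau$. Replacing $X$, $G$ by $X^\tau$, $G^\tau$, we may assume $\tau = \id$.

Now $\theta(\exp(a\delta_i)) = \exp(a\delta_i')$, so $\kk[Y]$ is a rational module for each conjugate of each $U_i$. By Lemma~\ref{Lem.Rational} it is a rational $[G,G]$-module, and as such it is generated by $\kk[Y]^N$. Since $U_1 \subseteq N$, we have $\kk[Y]^N \subseteq \ker \delta_1'$. By Proposition~\ref{Prop.Key}, $\kk[Y]^N$ therefore has a basis of $T$-eigenvectors $h_\lambda$ with pairwise distinct weights $\lambda \in \Lambda^+(X)$. The connected center $Z \subseteq T$ of $G$ acts by $\lambda$ on the $[G,G]$-module generated by $h_\lambda$. So $\kk[Y]$ is a rational $Z$-module, and Lemma~\ref{Lem.Rational} applied to $G = Z[G,G]$ finishes this case.

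\medskip

\textbf{The case $G = T$.}
Here $N$ is trivial and $X$ is toric. Thus $\kk[X]$ is the monoid algebra of $\Lambda^+(X)$, with basis elements $x^m$ of weight $m$, and
\[
\Lambda^+(X) = \set{m \in \fX(T)}{\sprod{m}{\rho} \geq 0 \textrm{ for all } \rho} \, ,
\]
where $\rho$ runs through the primitive cocharacters on the extremal rays of the cone of $X$. There is at least one such $\rho$, since $X$ is not a torus. Each $\rho$ has a Demazure root. This is a character $e$ with $\sprod{e}{\rho} = -1$ such that $\delta(x^m) = \sprod{m}{\rho}x^{m+e}$ defines a root vector $\delta$ of weight $e$; see \cite[Remark~2.5, Lemma~2.6]{Lie10}.

Fix $\rho$ and $e$. By Proposition~\ref{Prop.Key} there is a field automorphism $\tau$ such that $T$ acts on $\delta'$ by $\tau \circ e$, and $\ker \delta'$ is a direct sum of lines with pairwise distinct characters $\tau \circ \lambda$, where $\sprod{\lambda}{\rho} = 0$.

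The $T$-stable subspaces $F_n \coloneqq \ker\big((\delta')^{n+1}\big)$ exhaust $\kk[Y]$, and $(\delta')^n$ maps $F_n/F_{n-1}$ isomorphically onto a $T$-stable subspace of $\ker \delta'$. Hence $F_n/F_{n-1}$ is a direct sum of lines with pairwise distinct characters $\tau \circ m$, where $m = \lambda - ne$ satisfies $\sprod{m}{\rho} = n$. In particular, $\rho(2) \in T$ acts on $F_n/F_{n-1}$ as the scalar $2^n$. So the eigenspaces of $\rho(2)$ split the filtration $T$-equivariantly. It follows that $\kk[Y]$ is a direct sum of lines with pairwise distinct characters $\tau \circ m$, where $m$ runs through a set $M$ on which $\rho$ is non-negative.

The set $M$ is determined by the eigenvalues $m(t_0)$ of $t_0$ on $\kk[Y]$, so it is the same for all $\rho$. Therefore $M \subseteq \Lambda^+(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
Take $\tau$ from Proposition~\ref{Prop.Module} and replace $X$, $G$ by $X^\tau$, $G^\tau$.

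\eqref{C1}: As $\kk[Y]$ is a rational $G$-module, the faithful action of $G$ on $Y$ is algebraic.

\eqref{C2}: Let $r \in \kk(Y)^B$. By the Lie--Kolchin theorem, the non-zero $B$-stable ideal $\set{q \in \kk[Y]}{qr \in \kk[Y]}$ contains a semi-invariant $q \neq 0$. Then $q$ and $qr$ have the same weight, so $r$ is constant, because $\kk[Y]$ is multiplicity-free. By Rosenlicht's theorem that rational invariants separate general orbits \cite[Theorem~2]{Ros56}, $B$ has a dense open orbit.

\eqref{C3}: Both $\Der(X)$ and $\Der(Y)$ are now rational $G$-modules. On either side, a non-zero locally nilpotent derivation is a root vector of weight $\chi$ exactly when $N$ fixes it and $t_0$ multiplies it by $\chi(t_0) \in \QQ$. By \ref{P1} and \ref{P2}, this holds for $\delta$ if and only if it holds for $\delta'$.

\eqref{C4}: We know that $\Lambda^+(Y) \subseteq \Lambda^+(X)$. The normal variety $Y$ is spherical by~\eqref{C2}. It is not a torus, since it has a root vector by~\eqref{C3}. So Proposition~\ref{Prop.Module} applies to $\theta^{-1}$ and shows that each $\lambda \in \Lambda^+(X)$ has the form $\sigma \circ \mu$, with $\mu \in \Lambda^+(Y)$ and $\sigma$ a field automorphism. Evaluating at $t_0$ gives $\lambda = \mu$.

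\eqref{C5}: This follows from \eqref{C2}, \eqref{C4} and Losev's theorem, stated as v) in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.D}]
By Theorem~\ref{thm.C}\eqref{C2} and \eqref{C4}, $Y$ is toric and $\Lambda^+(Y) = \Lambda^+(X^\tau) \simeq \Lambda^+(X)$. So $\kk[X]$ and $\kk[Y]$ are the algebras of isomorphic monoids.
\end{proof}

\section{Characterizing tori}
\label{Sec.Torus}

The proof of Theorem~\ref{thm.E} in \cite{RvS21b} uses Margulis' normal subgroup theorem and a theorem of Cantat and Xie on actions of arithmetic groups. In this last section we replace both by a look at the elements of order two.

\begin{proof}[Proof of Theorem~\ref{thm.E}]
Let $X = T$ have dimension $n$; we may assume $n \geq 1$. In $\Aut(T) = T \rtimes \GL_n(\ZZ)$ the subgroup $T$ is its own centralizer, so $\theta(T)$ is closed. It is uncountable and has countable torsion. By Lemma~\ref{Lem.Locally_finite} it contains a locally finite element of infinite order, hence an algebraic subgroup of positive dimension. By Corollary~\ref{cor.B}, $\Aut(Y)$ has no non-trivial unipotent elements. So $\theta(T)$ contains a non-trivial torus.

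A torus acting faithfully on $Y$ has a free orbit, so its dimension is at most $\dim Y$. The commutative group $\theta(T)$ thus has a largest subtorus $S$, and $S$ is normal in $\Aut(Y)$. The preimage under $\theta$ of the $2$-torsion of $S$ is then a non-trivial $\GL_n(\ZZ)$-stable subgroup of the $2$-torsion $(\ZZ/2\ZZ)^n$ of $T$. Since $\GL_n(\ZZ)$ is transitive on the non-zero elements of $(\ZZ/2\ZZ)^n$, this subgroup is everything. Hence $\dim S = n = \dim Y$.

A free $S$-orbit is therefore open in $Y$, and $\kk[Y] \subseteq \kk[S]$ is spanned by a submonoid of $\fX(S)$ that generates $\fX(S)$ as a group. The image of $-I \in \GL_n(\ZZ)$ under $\theta$ conjugates each element of $S$ to its inverse, so this monoid is stable under $m \mapsto -m$. It thus equals $\fX(S)$, and $Y \simeq S \simeq T$.
\end{proof}

\end{document}
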